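\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bbH{\mathbb{H}}
\newcommand\X{\widehat{X}}
\newcommand\cU{\mathcal{U}}
\newcommand\bA{\mathbf{A}}
\newcommand\bC{\mathbf{C}}
\newcommand\bD{\mathbf{D}}
\newcommand\bE{\mathbf{E}}
\newcommand\bH{\mathbf{H}}
\newcommand\bI{\mathbf{I}}
\newcommand\bQ{\mathbf{Q}}
\newcommand\bS{\mathbf{S}}
\newcommand\bW{\mathbf{W}}
\newcommand\bOm{\mathbf{\Omega}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
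\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Refined intersection homology and $L^p$ cohomology]{Refined intersection homology and $L^p$ cohomology on topological pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Refined intersection cohomology is known to agree with $L^2$ cohomology with Cheeger ideal boundary conditions on Thom--Mather stratified spaces. We remove the smoothness assumption and prove a converse. We first extend Sullivan's theorem to stratified spaces: a topologically stratified pseudomanifold has an essentially unique Lipschitz structure if neither it nor its iterated links have four-dimensional strata. On any oriented Lipschitz pseudomanifold, for $1<p<\infty$ and for all perversities, we then show that refined intersection sheaves correspond bijectively to those local closed extensions of $d$ whose cohomology sheaves are locally constant along the strata. The dimension restrictions cannot be omitted from the first result, but after a stabilization by spheres the de Rham theorem holds for every oriented topologically stratified pseudomanifold.
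\end{abstract}

\maketitle
\tableofcontents

When a pseudomanifold fails the Witt condition, the two middle perversity intersection sheaves of Goresky and MacPherson \cite{GM2} differ. So do the minimal and maximal extensions of the exterior derivative for a conic metric \cite{Cheeger:Conic, Cheeger:Hodge}. In both theories there are intermediate objects. Banagl \cite{Banagl} classified the self-dual sheaves lying between the two intersection sheaves. Albin, Leichtnam, Mazzeo and Piazza \cite{ALMP} constructed intermediate domains for $d$, called Cheeger ideal boundary conditions. In \cite{ABLMP} these five authors introduced the category $RP(\X)$ of refined middle perversity sheaves and showed that its objects are described by {\em mezzoperversities}. Their main theorem says that each such object is the sheaf of $L^2$ forms with Cheeger ideal boundary conditions, provided that $\X$ is a compact Thom--Mather space with a rigid, suitably scaled iterated edge metric. See \cite{Albin} for a survey.

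That theorem leaves two gaps. The first is pointed out in \cite{ABLMP}: the sheaves exist on any topologically stratified space, whereas the analysis needs smooth strata and control data. Thus the L-spaces, which carry a self-dual sheaf, form a larger class than the Cheeger spaces, which carry a self-dual domain. The second is that the domains are given by a construction, involving asymptotic expansions at each stratum, and are not characterized among all closed extensions of $d$. This paper addresses both.

Say that $\X$ {\em avoids dimension four} if it has no stratum of dimension $4$, and no stratum of dimension $j$ meets the closure of one of dimension $j+5$. The second condition says that the links have no four-dimensional strata. We prove (Theorem~\ref{thm:Lip}) that
\begin{equation*}
\X \text{ avoids dimension four} \implies \X \text{ has a Lipschitz structure,}
\end{equation*}
and that this structure is unique up to stratified homeomorphisms close to the identity. Here a Lipschitz structure is a metric that is locally bi-Lipschitz equivalent to the product of a Euclidean space and a metric cone. No tubular neighborhoods or triangulations are assumed. The condition on links can be weakened to the necessary condition that the links themselves have Lipschitz structures.

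Next we do analysis on an arbitrary oriented Lipschitz pseudomanifold. Fix $1<p<\infty$ and any real function $\nu$ of the codimension $k$. The function $\nu$ determines a category $RP_\nu(\X)$ of refined sheaves and a weight for $L^p$ forms. The setting of \cite{ABLMP} is $p=2$ and $\nu(k)=k/2$, where the weight is trivial. A {\em local boundary condition} is a closed extension of the de Rham complex that is stable under multiplication by Lipschitz functions. We prove (Theorem~\ref{thm:Class}) that passing to the derived category gives a bijection
\begin{equation*}
\left\{ \begin{array}{c} \text{local boundary conditions whose cohomology}\\ \text{sheaves are locally constant on the strata} \end{array} \right\}
\longleftrightarrow RP_\nu(\X)/\cong ,
\end{equation*}
under which adjoints correspond to Verdier duals. No vanishing or finiteness condition is imposed on the left, and a domain is determined, as a space of forms, by its class in the derived category. Even on a Thom--Mather space this adds to \cite{ABLMP}, since it shows that the Cheeger ideal boundary conditions are the only domains of this kind. For $p=2$ and compact $\X$ the associated de Rham operators have compact resolvent (Theorem~\ref{thm:Hodge}).

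Together these results give de Rham and Hodge theorems for every compact oriented topological pseudomanifold that avoids dimension four, and a signature operator on every such L-space (Theorem~\ref{thm:Main}). One would like to have no exceptions at all. For Lipschitz structures this is false, and each of the two dimension conditions is needed (Example~\ref{ex:Four}). Nevertheless the refined intersection cohomology of {\em every} oriented topological pseudomanifold is a weighted $L^p$ cohomology of the product of its regular part with some spheres (Theorem~\ref{thm:Stable}). We do not know whether, in the exceptional cases, some non-conic metric on the regular part itself would serve.

For manifolds the existence of Lipschitz structures is due to Sullivan \cite{Sullivan, TV}, and the corresponding Hodge theory to Teleman \cite{Teleman}. We use Sullivan's theorem on each stratum; the new work is in the normal directions. The closest earlier results of this type that we know are those of Siebenmann and Sullivan on simplicial complexes \cite{SS} and the equivariant theory announced by Rothenberg and Weinberger \cite{RW}. Our splicing, tapering and handle induction are variants of devices of Chernavskii, Edwards, Kirby and Siebenmann, see \cite{EK, Siebenmann}. The radial homotopies are Cheeger's \cite{Cheeger:Hodge}. For the minimal or maximal domain on smoothly stratified spaces, other exponents $p$ and other perversities were treated by Youssin \cite{Youssin} and Bei \cite{Bei}. Mollification along Lipschitz trivial strata is also used by Valette \cite{Valette}, who studies the induced metric on subanalytic manifolds.

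\section*{Notation}

Throughout, $\X$ is a second countable topologically stratified pseudomanifold of dimension $n$ in the sense of \cite{GM2}, with filtration $X_0\subset\dots\subset X_{n-2}=X_{n-1}\subset X_n=\X$ and strata $Y_j=X_j\setminus X_{j-1}$. As in \cite{ABLMP} we put $\cU_k=\X\setminus X_{n-k}$, so that $\cU_2$ is the regular part, and we write
\begin{equation*}
i_k:\cU_k\hookrightarrow\cU_{k+1},\qquad j_k:Y_{n-k}\hookrightarrow \cU_{k+1}.
\end{equation*}
The {\em depth} is the number of non-empty singular strata. A map is {\em stratified} if it preserves the codimension of strata. Sheaves are sheaves of real vector spaces, and $\bH^\ell$ denotes a cohomology sheaf. For standard facts on constructible complexes we refer to \cite[V]{Borel} and \cite{KS}.

If $Z$ is a compact metric space, rescaled to have diameter at most $2$, the infinite cone $C(Z)$ with vertex $0$ carries the metric
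\begin{equation*}
d\big((r,z),(r',z')\big)=|r-r'|+\min(r,r')\,d_Z(z,z').
\end{equation*}
We write $C_\eps(Z)=\{r<\eps\}$, and use the maximum norm on Euclidean spaces. A homeomorphism is LIP at a point if it is bi-Lipschitz on some neighborhood of that point. Approximation of maps always means approximation to within an arbitrary positive continuous function.

%%%%%%%%%%%%%%%%%%%%
\section{Refined sheaves for general perversities}
%%%%%%%%%%%%%%%%%%%%

In this section the stratification is only topological. We fix a function $\nu:\{2,3,\dots\}\to\R$ and adapt \cite[\S\S1--2]{ABLMP} to it.

\begin{definition}
An object of $RP_\nu(\X)$ is a bounded constructible complex $\bS$, with a normalization $\R_{\cU_2}\cong\bS|_{\cU_2}$, such that for every $k\geq2$
\begin{equation}\label{eq:Axioms}
\bH^\ell(j_k^*\bS)=0\ \text{ for }\ell\geq\nu(k),\qquad \bH^\ell(j_k^!\bS)=0\ \text{ for }\ell\leq\nu(k).
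\end{equation}
Isomorphisms are required to respect the normalizations.
\end{definition}

The second condition says that the attaching map $\bH^\ell(\bS)\to\bH^\ell(Ri_{k*}i_k^*\bS)$ on $Y_{n-k}$ is bijective for $\ell\le\nu(k)-1$ and injective for $\ell\le\nu(k)$. By induction on $k$, it follows that $\bH^\ell(\bS)=0$ for $\ell<0$. For $\nu(k)=k/2$ we recover $RP(\X)$. In general the two relevant perversities are $\lfloor\nu\rfloor-1$ and $\lceil\nu\rceil-1$, and every pair of perversities whose difference takes the values $0$ and $1$ arises in this way. For oriented $\X$, the shifted Verdier dual $\mathbb D\bS[-n]$ lies in $RP_{\nu'}(\X)$, where $\nu'(k)=k-\nu(k)$.

Let $\bA\in RP_\nu(\cU_k)$ and $m=\lfloor\nu(k)\rfloor$. Let $\bH_{\bA}$ be the local system $j_k^*\bH^m(Ri_{k*}\bA)$ if $\nu(k)\notin\Z$, and zero otherwise. An extension $\bS\in RP_\nu(\cU_{k+1})$ of $\bA$ determines the local subsystem $\bW_{\bS}=j_k^*\bH^m(\bS)$ of $\bH_{\bA}$.

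\begin{lemma}\label{lem:Ext}
Every local subsystem of $\bH_{\bA}$ has the form $\bW_{\bS}$. If $\bS,\bS'$ extend $\bA,\bA'$, then a morphism $f:\bA\to\bA'$ extends to $\bS\to\bS'$ if and only if it carries $\bW_{\bS}$ into $\bW_{\bS'}$, and the extension is unique.
\end{lemma}

\begin{proof}
Given $\bW$, let $\bQ$ be the quotient of $\tau_{\ge m}j_k^*Ri_{k*}\bA$ by $\bW[-m]$. The fiber of $Ri_{k*}\bA\to j_{k*}\bQ$ is an extension with subsystem $\bW$.

For the rest, apply $\Hom(\bS,\cdot)$ to the triangle $j_{k*}j_k^!\bS'\to\bS'\to Ri_{k*}\bA'$. By \eqref{eq:Axioms} we have $\Hom(j_k^*\bS,j_k^!\bS')=0$, which gives uniqueness. The obstruction to extending $f$ lies in
\begin{equation*}
\Hom(j_k^*\bS,j_k^!\bS'[1])=\Hom(\bW_{\bS},\bH_{\bA'}/\bW_{\bS'}),
\end{equation*}
and it is the map induced by $f$.
\end{proof}

Thus an isomorphism between objects of $RP_\nu(\X)$ is unique if it exists. The isomorphism classes correspond to successive choices of subsystems $\bW$, one over each singular stratum. Such a sequence of choices is a {\bf mezzoperversity}.

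%%%%%%%%%%%%%%%%%%%%
\section{Lipschitz structures}
%%%%%%%%%%%%%%%%%%%%

This section is purely topological, and orientations play no role in it.

\begin{definition}
A metric on $\X$ makes it a {\bf Lipschitz pseudomanifold} if $\cU_2$ is locally LIP homeomorphic to $\R^n$, and each point of $Y_{n-k}$, $k\geq2$, has a neighborhood with a stratified LIP homeomorphism onto a neighborhood of $(0,0)$ in $\R^{n-k}\times C(Z)$. Here $Z$ is a compact Lipschitz pseudomanifold of dimension $k-1$. We call these homeomorphisms {\em charts}. Two metrics define the same {\bf Lipschitz structure} if the identity is LIP.
\end{definition}

Lipschitz structures on the members of an open cover that agree on overlaps can be glued, using a partition of unity; cf.\ \cite[\S3]{LV}. Examples are PL pseudomanifolds, and Thom--Mather spaces with the path metric of an iterated edge metric. We quote two results on manifolds without boundary.

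\begin{itemize}
\item[(S)] A homeomorphism between Lipschitz manifolds of dimension $\neq4$ that is LIP near a closed set $A$ can be approximated by LIP homeomorphisms that agree with it near $A$ \cite{Sullivan}, \cite[\S4]{TV}.
\item[(EK)] Let $K\subset\R^h$ be compact. A homeomorphism supported in $K$ and sufficiently close to the identity is isotopic to the identity by a small isotopy supported in any prescribed neighborhood of $K$ \cite{EK}.
\end{itemize}

Our aim is to extend (S) to stratified spaces. The difficulty is that a homeomorphism which is LIP on each stratum may have unbounded distortion near a singular stratum. We will replace it there by a self-similar map assembled from one compact piece of itself.

Let $F,F'$ be compact filtered metric spaces and let $O$ be open in a Euclidean space $E$. A {\em $\delta$-map over $O$} is a filtered homeomorphism $\phi$ between open subsets of $E\times F$ and $E\times F'$ such that $\phi$ and $\phi^{-1}$ are defined over $O$ and change the $E$-coordinate there by at most $\delta$. If $u$ is a bi-Lipschitz map between open subsets of $E$, put
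\begin{equation*}
\phi^u=(u\times\id)\circ\phi\circ(u\times\id)^{-1}.
\end{equation*}
Inverses, composites and such conjugates of $\delta$-maps are $O(\delta)$-maps, over sets that shrink by $O(\delta)$. Also, $\delta$-maps that agree over overlaps much wider than $\delta$ glue to a $\delta$-map. Below, the implied constants and the required smallness of $\delta$ depend only on $\dim E$. All of these operations preserve the property of being LIP. They also preserve the property of being the identity on $E\times F_0$, where $F_0$ is a common subset of $F$ and $F'$.

Fix a smooth non-increasing function $\vartheta$, equal to $1$ on $(-\infty,-\frac1{32}]$ and to $0$ on $[\frac1{32},\infty)$. Let $x$ be one of the coordinates on $E$, and let $T_a$ be translation by $a$ in $x$. For $c\in\R$, $a\in[0,1]$ and $\lambda\in[\frac12,1]$, define the {\em splice}
\begin{equation*}
J_{c,a}\phi=\phi\circ(\phi^u)^{-1}\circ\phi^{T_a},\qquad\text{where } u^{-1}(x)=x-a\,\vartheta\big((x-c)/\lambda\big).
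\end{equation*}
To the left of the transition region $\phi^u=\phi^{T_a}$, and to the right of it $\phi^u=\phi$. Hence, for small $\delta$,
\begin{equation}\label{eq:Splice}
J_{c,a}\phi=\phi\ \text{ over }x\le c-\tfrac1{16},\qquad J_{c,a}\phi=\phi^{T_a}\ \text{ over }x\ge c+\tfrac1{16}.
\end{equation}
Moreover $J_{c,0}\phi=\phi$. These statements remain true when $a$ and $\lambda$ are fixed Lipschitz functions of another coordinate $t$.

By \eqref{eq:Splice}, the two maps
\begin{equation*}
J_{0,\lambda}\phi\ \text{ over }-\tfrac38<x<\tfrac38,\qquad J_{1/2,\,1-\lambda}(\phi^{T_\lambda})\ \text{ over }\tfrac18<x<\tfrac78
\end{equation*}
agree on their overlap, and they extend to a map commuting with $T_1$. This map involves $\phi$ only over $|x|<2$. The construction preserves periodicity in the other coordinates. Carry it out successively for coordinates $y_1,\dots,y_q$ on $E$, and call the result $\Wr_\lambda\phi$. Then
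\begin{equation}\label{eq:Wrap}
\Wr_\lambda\phi\ \text{ is $\Z^q$-periodic in $y$, and equals $\phi$ over } y\in(-\tfrac38,-\tfrac18)^q.
\end{equation}
Let $D_\lambda$ multiply $y$ by $\lambda$. For $\lambda=1$ the construction makes one splice of size $1$ at each integer. For $\lambda=\frac12$ it makes a splice of size $\frac12$, with half the transition width, at each point of $\frac12\Z$. Therefore
\begin{equation}\label{eq:Half}
\Wr_{1/2}(\phi^{D_{1/2}})=(\Wr_1\phi)^{D_{1/2}}.
\end{equation}

In the next two lemmas $L,L'$ are compact filtered metric spaces and $L_0$ is a common subset. We identify $C(L)\setminus0$ with $\R_t\times L$ by $r=2^{-t}$, so that the vertex is $t=\infty$.

\begin{lemma}\label{lem:SelfSim}
Let $\phi$ be a LIP $\delta$-map over $(-10,10)^{q+1}\subset\R^q_y\times\R_t$ with fibers $L,L'$, where $\delta$ is small. There is a filtered LIP homeomorphism $\Phi$ between open subsets of $\R^q\times C(L)$ and $\R^q\times C(L')$, both containing $\{-\frac18<t\le\infty\}$, such that:
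\begin{enumerate}
\item $\Phi=\phi$ over $(-\frac18,\frac18)^{q+1}$;
\item $\Phi$ is the identity on $\R^q\times0$, and $\Phi^{\pm1}$ change $y$ and $t$ by $O(\delta)$;
\item if $\phi$ is the identity on the part with fiber $L_0$, then so is $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate $y$ so that $(-\frac18,\frac18)^q$ becomes the cube in \eqref{eq:Wrap}, and let $P=\Wr_1\phi$. Let $\lambda(t)$ be the function equal to $1$ for $t\le\frac14$, equal to $\frac12$ for $t\geq\frac38$, and linear in between. The map $\Psi=\Wr_\lambda(\phi^{D_\lambda})$ equals $P$ over $t<\frac3{16}$. By \eqref{eq:Half} it equals $P^{D_{1/2}}$ over $t>\frac7{16}$. Put
\begin{equation*}
\Lambda=\Psi\ \text{ over }t<\tfrac58,\qquad \Lambda=J_{3/4,\,1}(P^{D_{1/2}})\ \text{ over }t>\tfrac12,
\end{equation*}
where this last splice is in the coordinate $t$. Then $\Lambda$ is LIP and $\Z^q$-periodic. It equals $P$ over $|t|<\frac18$ and $P^S$ over $|t-1|<\frac18$, where $S(y,t)=(y/2,t+1)$. So the maps $\Lambda^{S^j}$ over $j-\frac18<t<j+\frac98$, for $j\geq0$, agree on overlaps. Let $\Phi$ be their union, extended by the identity on $\R^q\times0$. It changes $t$ by $O(\delta)$ and $y$ by $O(\delta r)$, and so does its inverse. This gives (1)--(3).

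It remains to bound the distortion near $\R^q\times0$. By periodicity and compactness of $L$, there are $\kappa,M>0$ such that $d(\Lambda\xi,\Lambda\xi')\le Md(\xi,\xi')$ whenever $0\le t(\xi)\le1$ and $d(\xi,\xi')\le\kappa$. Since $S$ acts on $\R^q\times C(L)$ as the dilation by $\frac12$, the same inequality holds for $\Phi$ whenever $0<r(\xi)\le 1$ and $d(\xi,\xi')\le\kappa\, r(\xi)$. For the remaining pairs, $r(\xi)$ and $r(\xi')$ are bounded by a multiple of $d(\xi,\xi')$, and
\begin{equation*}
d(\Phi\xi,\Phi\xi')\le|y(\xi)-y(\xi')|+O\big(r(\xi)+r(\xi')\big).
\end{equation*}
So $\Phi$ is Lipschitz near $\R^q\times 0$. The same argument applies to $\Phi^{-1}$.
\end{proof}

\begin{lemma}\label{lem:Cut}
Let $\psi$ be a $\delta$-map over $(-\frac1{10},\frac1{10})^q$, with $\delta$ small and both fibers equal to $F=\{r\le1\}\subset C(L)$. Suppose that $\psi$ is the identity on $\{r\geq r_1\}$ for some $r_1<1$, and on the part with fiber $C(L_0)\cap F$. Extend it by the identity to $r>1$. Then there is a filtered homeomorphism $\psi'$ of $\R^q\times C(L)$, supported in $[-1,1]^q\times F$, that agrees with $\psi$ over a neighborhood of $0$ and is the identity on $\R^q\times C(L_0)$.
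\end{lemma}

\begin{proof}
After an affine change of $y$, the operation $\Wr_1$ gives an $O(\delta)$-map $\widehat\psi$ over all of $\R^q$ that agrees with $\psi$ over a neighborhood of $0$. It is still the identity for $r\geq r_1$ and on $\R^q\times C(L_0)$.

Choose a radial homeomorphism $\gamma:\R^q\to(-1,1)^q$ and a continuous function $\ell:\R^q\to(0,1]$ tending to $0$ at infinity, with $\gamma=\id$ and $\ell=1$ for $|y|\le\frac12$. Put $\Theta(y,v)=(\gamma(y),\ell(y)v)$. Let $\psi'=\Theta\widehat\psi\,\Theta^{-1}$ over $(-1,1)^q$, and let $\psi'=\id$ elsewhere. Points moved by $\psi'$ can accumulate over the boundary of the cube only at $r=0$. Their displacement tends to zero there, because $\ell\to0$ and $\gamma(y)-\gamma(y')\to0$ when $y\to\infty$ with $y-y'$ bounded. Hence $\psi'$ and its inverse are continuous.
\end{proof}

These two lemmas let us straighten a handle.

\begin{lemma}\label{lem:Handle}
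Let $Z,Z'$ be compact Lipschitz pseudomanifolds. Let $\phi$ be a stratified homeomorphism between open subsets of $\R^h\times C(Z)$ and $\R^h\times C(Z')$ that is the identity on the stratum $\R^h$. Let $\sigma\subset\R^h$ be a closed coordinate cube of dimension $e$, $0\le e\le h$, in the domain of $\phi$. Suppose that $\phi$ is LIP near $\partial\sigma$, and at all points near $\sigma$ that are not in $\R^h$.

Then there is a stratified homeomorphism $\psi'$, equal to the identity on $\R^h$, such that $\phi\psi'$ is LIP near $\sigma$. Its support can be taken in an arbitrarily small neighborhood of a fixed compact subset of $\sigma\setminus\partial\sigma$.
\end{lemma}

\begin{proof}
Write $\R^h=\R^q_y\times\R^e_x$ with $\sigma=0\times[-1,1]^e$. Choose $0<a<1$ so that $\phi$ is LIP near $\sigma\cap\{|x|\geq a\}$. On both the source and the target put $\rho=\max(|x|-a,r)$. For small $\eta$, the map $\phi$ is LIP on $\{|y|<\eta,\ 0<\rho<\eta\}$. All changes will take place in $\{|y|<\eta,\ \rho<\eta\}$. Rescale $y$ so that $|y|<\eta$ becomes $|y|<12$.

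Let $\delta$ be small, and let $t_j=-11+j\delta/2$ for $0\le j\le N$, where $t_N\geq11$. The maps $\phi^{\pm1}$ fix $\{\rho=0\}$ pointwise. So we can choose $\eta>\rho_0>\dots>\rho_N>0$ such that, over $|y|\le11$, the maps $\phi^{\pm1}$ change $y$ by at most $\delta$ on $\{\rho\le\rho_0\}$ and carry $\{\rho\le\rho_{j+1}\}$ into $\{\rho<\rho_j\}$.

Let $L=\{\max(|x|,r)=1\}\subset\R^e\times C(Z)$ and $L_0=L\cap\{r=0\}$. Choose piecewise linear homeomorphisms $f_1,f_2$ of $[0,\infty)$ with $f_1(2^{-t_j})=a+\rho_j$ and $f_2(2^{-t_j})=\rho_j$. Then
\begin{equation*}
C(L)\longrightarrow\R^e\times C(Z),\qquad \big(s,(x,r,z)\big)\longmapsto\big(f_1(s)x,\ f_2(s)r,\ z\big)
\end{equation*}
is a LIP homeomorphism that takes $\{t\geq t_j\}$ onto $\{\rho\le\rho_j\}$. Do the same for $Z'$. The two identifications agree on $C(L_0)$, which they map onto $\R^e$.

In these coordinates, over $|y|<10$, the maps $\phi^{\pm1}$ carry $\{t\geq c\}$ into $\{t>c-\delta\}$ for $|c|\le 10$. They also change $y$ by at most $\delta$ on $\{t\geq-10\}$. Applying the first statement to both $\phi$ and $\phi^{-1}$, we see that $\phi$ is a LIP $\delta$-map over $(-10,10)^{q+1}$, after shrinking $\delta$-independent margins if necessary.

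Let $\Phi$ be given by Lemma~\ref{lem:SelfSim}, and put $\psi=\phi^{-1}\Phi$. Over $|y|<\frac19$, both $\psi$ and $\psi^{-1}$ are the identity where $|t|\le\frac19$, carry $\{t\geq\frac19\}$ into $\{t>0\}$, and change $y$ by $O(\delta)$. They are also the identity on the part with fiber $C(L_0)$. So Lemma~\ref{lem:Cut} applies to the restriction of $\psi$ to $\{t\geq0\}$ and yields $\psi'$. For $y$ near $0$, the map $\phi\psi'$ equals $\Phi$ on $\{t>-\frac19\}$ and equals $\phi$ on $\{t<\frac19\}$. Hence it is LIP near $\sigma$.
\end{proof}

\begin{theorem}\label{thm:Approx}
Let $\phi:V\to V'$ be a stratified homeomorphism between Lipschitz pseudomanifolds without four-dimensional strata, and suppose that $\phi$ is LIP near a closed set $A$. Then $\phi$ can be approximated by stratified LIP homeomorphisms that agree with it near $A$.
\end{theorem}

\begin{proof}
We use induction on the depth, starting from (S). Let $Y$ be the stratum of least dimension $h$. Apply the inductive hypothesis with an error that tends to zero at the frontier. This gives:
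\begin{itemize}
\item[($*$)] If $O\subset V\setminus Y$ is open, then $\phi$ can be made LIP on $O$ by an arbitrarily small change inside $O$. The change can be taken trivial near any given closed subset of $V$ near which $\phi$ is already LIP.
\end{itemize}
So it suffices to make $\phi$ LIP near $Y$. Cover $Y$ by $h+1$ discrete families of compact sets, each set lying in a chart and being mapped into a chart. Treat the families in turn, using disjoint neighborhoods within each family, and add the finished sets to $A$. This reduces us to one compact set $D\subset Y$. We must make $\phi$ LIP near $D$ by an arbitrarily small change, supported near $D$ and away from $A$. We work in the two charts.

Let $\phi_0$ be the restriction of $\phi$ to the stratum $\R^h$. By (S), there are homeomorphisms $g$ of $\R^h$, arbitrarily close to the identity, such that $g\phi_0$ is LIP near $D$. They are supported in a fixed compact set that is close to $\phi(D)$ and disjoint from $\phi(A)$. By (EK), there is a small isotopy $g_s$ with slightly larger support such that $g_0=g$ and $g_s=\id$ for $s\geq1$. Compose $\phi$ with $(y,v)\mapsto(g_{r(v)/\eps}(y),v)$ for small $\eps$. Then $\phi_0$ is LIP near $D$. After composing the target chart with $\phi_0^{-1}\times\id$ and shrinking both charts, we may assume that $\phi_0=\id$.

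Take a fine cubical grid in $\R^h$, and let $K$ be the complex formed by the cubes that meet $D$. If the grid is fine enough, $\phi$ is LIP near every cell of $K$ that meets $A$. Add these cells to $A$. The remaining cells then have interiors disjoint from $A$.

Suppose that $\phi$ is LIP near $A$ and near the $(e-1)$-skeleton of $K$. By ($*$), and with no change near these sets, we may assume that $\phi$ is also LIP at all points near $K$ outside $Y$. Now apply Lemma~\ref{lem:Handle} to the $e$-cells not contained in $A$. Choose the supports disjoint from one another, from $A$, from the $(e-1)$-skeleton and from the other $e$-cells. The new map is LIP near $A$ and near the $e$-skeleton, and it is still the identity on $\R^h$. It differs from the old map by at most twice the mesh. After $h+1$ such steps, $\phi$ is LIP near $K\supset D$.
\end{proof}

\begin{theorem}\label{thm:Lip}
Suppose that $\X$ has no four-dimensional stratum. Then $\X$ has a Lipschitz structure if and only if every singular point has a link that admits one. This is always the case if $\X$ avoids dimension four. Any two Lipschitz structures on $\X$ are related by a stratified homeomorphism arbitrarily close to the identity.
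\end{theorem}

\begin{proof}
Uniqueness is Theorem~\ref{thm:Approx} applied to the identity. The condition on links is necessary by definition.

If that condition holds, then $\X$ is a countable union of open sets with Lipschitz structures. It suffices to show that when two open sets $O,O'$ have structures, the one on $O$ extends to $O\cup O'$. By Theorem~\ref{thm:Approx}, there is a stratified homeomorphism $g$ of $O\cap O'$ that is LIP from the first structure to the second. We can take $g$ so close to the identity that it extends by the identity to a homeomorphism of $O'$. The pull-back of the structure of $O'$ by this extension agrees with the structure of $O$ on $O\cap O'$.

Finally, a stratum of dimension $i$ in a link at $x\in Y_h$ corresponds to the stratum $Y_{h+1+i}$ near $x$. So if $\X$ avoids dimension four, then so do its links. They have Lipschitz structures by induction on the dimension.
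\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Local boundary conditions}
%%%%%%%%%%%%%%%%%%%%

In this and the next three sections, $\X$ is an oriented Lipschitz pseudomanifold, with no restriction on the dimensions of its strata. We fix $1<p<\infty$ and the function $\nu$.

Measurable forms and the distributional exterior derivative are invariant under LIP changes of coordinates \cite{Teleman}. In a LIP parametrization $\xi$ of the regular part, the quantity $\limsup_{s\to0}d(\xi(x+sv),\xi(x))/|s|$ assigns lengths to tangent vectors. By Rademacher's theorem these lengths are independent of $\xi$ almost everywhere. A measurable Riemannian metric $g$ on $\cU_2$ is {\em admissible} if its lengths are comparable to these near every point of $\X$, including the singular points. In a chart this means that $g$ is locally comparable to
\begin{equation*}
dy^2+dr^2+r^2g_Z,\qquad g_Z\text{ admissible}.
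\end{equation*}
Admissible metrics exist, by induction and a partition of unity. We fix one, and define
\begin{equation*}
w=\prod_{k=2}^n\min\big(1,\dist(\cdot,X_{n-k})\big)^{b_k},\qquad b_2+\dots+b_k=\nu(k)-k/p,
\end{equation*}
and $\|\omega\|^p=\int|w\,\omega|_g^p\,d\mathrm{vol}_g$. In a chart at $Y_{n-k}$, the weight $w$ is locally comparable to $r^{\nu(k)-k/p}w_Z$. Suppose that $\omega$ is $dy^I\wedge\alpha$ or $dy^I\wedge dr\wedge\alpha$, where $\alpha(y,r)$ is a $j$-form on $Z$. Then locally
\begin{equation}\label{eq:Norm}
\|\omega\|^p\asymp\iint\big(r^{\nu(k)-j}\|\alpha(y,r)\|_Z\big)^p\,\frac{dr}r\,dy.
\end{equation}

For open $U\subset\X$, let $\bOm(U)$ be the Fr\'echet space of forms $\omega$ on $U\cap\cU_2$ such that $\omega$ and $d\omega$ have finite norm over each compact subset of $U$. The sheaf $\bOm$ depends only on $p$, $\nu$ and the Lipschitz structure. Let $\bOm'$ be the corresponding sheaf for the conjugate exponent $p'$ and the function $\nu'$. Its weight is $1/w$.

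\begin{definition}
A (local) {\bf boundary condition} is a subcomplex of sheaves $\bD\subset\bOm$ such that $\bD=\bOm$ on $\cU_2$, the sheaf $\bD$ is stable under multiplication by locally Lipschitz functions, and $\bD(U)$ is closed in $\bOm(U)$ for all $U$. It is {\bf constructible} if its cohomology sheaves are locally constant on each stratum.
\end{definition}

Lipschitz partitions of unity show that $\bD$ is soft, so that $\bbH^*(U;\bD)=H^*(\bD(U))$. If $\X$ is compact, then $\bD\mapsto\bD(\X)$ identifies the boundary conditions with the closed extensions of the de Rham complex, in the sense of \cite{BL}, that are stable under Lipschitz functions. The inverse takes a domain $D$ to the sheaf of forms $\omega$ with $\chi\omega\in D$ for all compactly supported Lipschitz $\chi$.

For $\omega\in\bOm(U)$ and $\theta\in\bOm'(U)$, one of them with compact support in $U$, put
\begin{equation*}
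\langle\omega,\theta\rangle=\int d\omega\wedge\theta+(-1)^{\deg\omega}\omega\wedge d\theta.
\end{equation*}
Let $\bD^\perp(U)\subset\bOm'(U)$ be the annihilator of the space $\bD_c(U)$ of compactly supported sections.

\begin{lemma}\label{lem:Perp}
The sheaf $\bD^\perp$ is a boundary condition, and $\bD^{\perp\perp}=\bD$. If $\X$ is compact and $H^*(\bD(\X))$ is finite dimensional, then $d$ has closed range on both complexes, and $\int\omega\wedge\theta$ is a perfect pairing between $H^j(\bD(\X))$ and $H^{n-j}(\bD^\perp(\X))$.
\end{lemma}

\begin{proof}
We have $\langle\omega,f\theta\rangle=\langle f\omega,\theta\rangle$ for Lipschitz $f$, and $\langle\omega,d\theta\rangle=\pm\langle d\omega,\theta\rangle$. The pairing vanishes over $\cU_2$, by mollification. These facts and partitions of unity give the first claim.

Suppose that $\omega\in\bOm(U)\setminus\bD(U)$. By the Hahn--Banach theorem, there is a functional $\xi\mapsto\int d\xi\wedge\theta+\xi\wedge\theta_1$ that vanishes on $\bD(U)$ but not on $\omega$. Here $\theta,\theta_1$ have compact support in $U$ and finite dual norm. Testing on forms supported in $\cU_2$ shows that $\theta_1=\pm d\theta$. Hence $\theta\in\bD_c^\perp(U)$ and $\langle\omega,\theta\rangle\ne0$, so $\omega\notin\bD^{\perp\perp}(U)$.

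In the compact case, $\pm d$ on $\bD^\perp(\X)$ is the Banach adjoint of $d$ on $\bD(\X)$. Finite dimensional cohomology implies closed range, and the closed range theorem gives the rest.
\end{proof}

Next we take products. Let $\bE$ be a boundary condition on $V$, where $V$ may be a point, and let $B\subset\R^q$ be open. Write $\pi:B\times V\to V$ for the projection. For a smooth form $\varphi$ with compact support in $B$, write $\varphi\cdot\omega=\int_B\varphi\wedge\omega$ for the fiber integral. Let $B\times\bE$ consist of the sections $\omega$ of $\bOm$ on $B\times V$ such that $\varphi\cdot\omega\in\bE(U)$ whenever $\omega$ is defined on $B'\times U$ and $\varphi$ is supported in $B'$.

\begin{lemma}\label{lem:Prod}
\begin{enumerate}
\item $B\times\bE$ is a boundary condition. On $B'\times U$, finite sums of products $\varphi\wedge\zeta$, with $\varphi$ smooth and $\zeta\in\bE(U)$, are dense in it.
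\item $(B\times\bE)^\perp=B\times\bE^\perp$ and $B_1\times(B_2\times\bE)=(B_1\times B_2)\times\bE$.
\item If $B$ is a cube, then $\pi^*:\bE(U)\to(B\times\bE)(B\times U)$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
A partition of unity in $B$ shows that $B\times\bE$ is a sheaf. It is a closed subcomplex, because fiber integration is continuous and commutes with $d$ up to sign. Mollifying $\omega$ in $B$ gives forms that converge to $\omega$ and whose components are smooth maps into the Fr\'echet space $\bE(U)$. Such maps are limits of finite sums of products. If $f$ is locally Lipschitz, then any fiber integral of $f\varphi\wedge\zeta$ is a locally Lipschitz multiple of $\zeta$. By density, $B\times\bE$ is therefore stable under $f$. This proves (1). Part (2) follows from density and the identity $\langle\varphi\wedge\zeta,\theta\rangle=\pm\langle\zeta,\varphi\cdot\theta\rangle$.

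For (3) we may assume that $B$ is an interval with coordinate $s$. Let $\varphi$ be a compactly supported $1$-form of integral $1$. For $\omega=\alpha+ds\wedge\beta$, put $K\omega(s)=\int\varphi(s_0)\int_{s_0}^s\beta$. Then
\begin{equation}\label{eq:Homotopy}
\omega=\pi^*(\varphi\cdot\omega)+dK\omega+Kd\omega
\end{equation}
holds for products, and $K$ takes products to products. Since $K$ is continuous on $L^p_{\mathrm{loc}}$, it preserves $B\times\bE$, and \eqref{eq:Homotopy} holds there.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Boundary conditions on a cone}
%%%%%%%%%%%%%%%%%%%%

In this section $Z$ is a compact oriented Lipschitz pseudomanifold of dimension $k-1$, and $\bE$ is a boundary condition on $Z$ with $H^*(\bE(Z))$ finite dimensional. We abbreviate $\nu=\nu(k)$ and $m=\lfloor\nu\rfloor$. Let $C=C_1(Z)$ and $C^*=C\setminus0=(0,1)\times Z$. On $C^*$ we have the boundary condition $\bC=(0,1)\times\bE$. Let $\bC_{\max}$ be its largest extension to $C$, consisting of all sections of $\bOm$ that lie in $\bC$ over $C^*$. Put
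\begin{equation*}
H=H^m(\bE(Z)),\qquad H'=H^{k-1-m}(\bE^\perp(Z))\qquad\text{if }\nu\notin\Z,
\end{equation*}
and $H=H'=0$ otherwise. By Lemma~\ref{lem:Perp}, these spaces are dual.

Let $\chi$ be a smooth function that increases from $0$ to $1$ inside the interval $(1,2)$. Put $\chi_\eps=\chi(r/\eps)$, $\varphi_\eps=d\chi_\eps$ and $\omega_\eps=\varphi_\eps\cdot\omega$. Let $K_\eps$ be the operator in \eqref{eq:Homotopy} for $\varphi_\eps$. If $\omega\in\bC_{\max}$ has degree $j$, then \eqref{eq:Norm} gives, as $\eps\to0$,
\begin{equation}\label{eq:Slice}
\|\omega_\eps\|_Z=o(\eps^{j-\nu}),\qquad\|d\omega_\eps\|_Z=\|(d\omega)_\eps\|_Z=o(\eps^{j+1-\nu}).
\end{equation}

\begin{lemma}\label{lem:Cone}
Restriction to $C^*$ identifies $H^j(\bC_{\max}(C))$ with $H^j(\bE(Z))$ for $j<\nu$. For $j\geq\nu$ we have $H^j(\bC_{\max}(C))=0$.
\end{lemma}

\begin{proof}
Let $\omega=\alpha+dr\wedge\beta$ be closed of degree $j$. The function $u(s)=s^{\nu-j+1}\|\beta(s)\|_Z$ is in $L^p(ds/s)$ near $0$, and
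\begin{align*}
r^{\nu-j+1}\int_r^{1/2}\|\beta\|_Z\,ds&\le\int_r^{1/2}\Big(\frac rs\Big)^{\nu-j+1}u(s)\frac{ds}s,\\
r^{\nu-j+1}\int_0^r\|\beta\|_Z\,ds&\le\int_0^r\Big(\frac sr\Big)^{j-\nu}u(s)\frac{ds}s.
\end{align*}
By Young's inequality, $K_{1/4}\omega$ has finite norm near the vertex if $j<\nu+1$. Likewise $K_0\omega=\int_0^r\beta$ has finite norm there if $j>\nu$.

Suppose that $j>\nu$. As $\eps\to0$, locally on $C^*$, we have $K_\eps\omega\to K_0\omega$ and, by \eqref{eq:Slice}, $dK_\eps\omega=\omega-\pi^*\omega_\eps\to\omega$. Since $\bC$ is closed, $K_0\omega$ is a primitive of $\omega$ in $\bC_{\max}$.

Suppose that $j\le\nu$. Pull-backs from $Z$ of degree less than $\nu$ have finite norm. If $\omega_{1/4}=d\gamma$ in $\bE(Z)$, then $K_{1/4}\omega+\pi^*\gamma$ is a primitive of $\omega$ in $\bC_{\max}$. So restriction to $C^*$ is injective on cohomology, and it is surjective if $j<\nu$. If $j=\nu$, the forms $\omega_\eps$ all lie in one cohomology class and tend to zero. This class vanishes because $d$ has closed range.
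\end{proof}

The next lemma takes the place of the asymptotic expansions in \cite{ALMP}.

\begin{lemma}\label{lem:Green}
There is a continuous map $\tr:\bC_{\max}(C)\to H$, depending only on the germ at the vertex and vanishing in degrees other than $m$, such that
\begin{equation*}
\tr(d\omega)=0,\qquad\tr(f\omega)=f(0)\tr\omega,\qquad\tr(\pi^*\alpha)=[\alpha]
\end{equation*}
for Lipschitz $f$ and for closed $\alpha$ representing a class in $H$. There is a similar map from $(\bC^\perp)_{\max}$ to $H'$. If $\omega\in\bC_{\max}(C)$ and $\theta\in(\bC^\perp)_{\max}(C)$, and one of them has compact support, then
\begin{equation}\label{eq:Green}
\langle\omega,\theta\rangle=-\int_Z\tr\omega\wedge\tr\theta.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ and $\theta$ have degrees $j$ and $k-1-j$, and put $\mu=\nu-j$. The corresponding number for $\theta$ is $1-\mu$. Choose closed forms $\eta_i\in\bE^j(Z)$ and $\eta_i'\in\bE^\perp(Z)$ that represent dual bases of cohomology. Put
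\begin{equation*}
b_i(r)=\int_{r\times Z}\omega\wedge\eta_i',\qquad c_i(r)=\int_{r\times Z}\eta_i\wedge\theta.
\end{equation*}
Pairing $\omega$ with $f(r)\eta_i'$, for test functions $f$, shows that $b_i'=\int_{r\times Z}\iota_{\partial_r}d\omega\wedge\eta_i'$. So both $r^\mu b_i$ and $r^\mu b_i'$ are in $L^p(dr/r)$ near $0$. If $\mu<1$, H\"older's inequality gives $b_i(r)=b_i(0)+o(r^{1-\mu})$. If $\mu\le0$, integrability forces $b_i(0)=0$. The same statements hold for $c_i$, with $1-\mu$ in place of $\mu$.

The case $0<\mu<1$ occurs exactly when $j=m$ and $\nu\notin\Z$. In that case define $\tr\omega=\sum b_i(0)[\eta_i]$ and $\tr\theta=\sum c_i(0)[\eta_i']$. Continuity and the first and third identities are immediate. For the second, note that the functions $b_i$ of $(f-f(0))\omega$ satisfy $r^{\mu-1}b_i\in L^p(dr/r)$. So they vanish at $0$.

We turn to \eqref{eq:Green}. Since $\langle\chi_\eps\omega,\theta\rangle=0$, we have $\langle\omega,\theta\rangle=-\lim\int\varphi_\eps\wedge\omega\wedge\theta$. Substitute \eqref{eq:Homotopy} for $\omega$, and move $d$ from $K_\eps\omega$ to $\varphi_\eps\wedge\theta\in\bC_c^\perp(C^*)$. On the annulus $\eps<r<2\eps$, the operator $K_\eps$ has norm $O(\eps)$ and $|\varphi_\eps|=O(1/\eps)$. The norms of $\omega,d\omega,\theta,d\theta$ over this annulus tend to zero. So the terms containing $K_\eps$ tend to zero, and
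\begin{equation*}
\langle\omega,\theta\rangle=-\lim_{\eps\to0}\int_Z\omega_\eps\wedge\theta_\eps.
\end{equation*}

Let $\bar b_i=\int\varphi_\eps b_i$ and $\bar c_i=\int\varphi_\eps c_i$. By closed range there is $\xi\in\bE(Z)$ with $d\xi=d\omega_\eps$ and $\|\xi\|=O(\|d\omega_\eps\|)$. We may take $\xi$ to pair trivially with all the $\eta_i'$. Then $\omega_\eps-\xi-\sum\bar b_i\eta_i$ is exact. It equals $d\gamma$ for some $\gamma$ with $\|\gamma\|=O(\|\omega_\eps\|+\|d\omega_\eps\|)$. By \eqref{eq:Slice},
\begin{equation*}
\int_Z\omega_\eps\wedge\theta_\eps-\sum\bar b_i\bar c_i=\int_Z\xi\wedge\theta_\eps\pm\int_Z\gamma\wedge d\theta_\eps
=o(\eps^{1-\mu}\eps^{\mu-1})+o(\eps^{-\mu}\eps^{\mu})=o(1).
\end{equation*}
If $\mu\le0$, then $\bar b_i=o(\eps^{1-\mu})$ and $\bar c_i=o(\eps^{\mu-1})$, so $\bar b_i\bar c_i\to0$. The case $\mu\geq1$ is symmetric. If $0<\mu<1$, then $\bar b_i\bar c_i\to b_i(0)c_i(0)$.
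\end{proof}

For a subspace $W\subset H$, let $\bC_W=\tr^{-1}(W)$. By Lemma~\ref{lem:Green} this is a boundary condition on $C$. It is invariant under dilations, and
\begin{equation}\label{eq:PerpW}
(\bC_W)^\perp=(\bC^\perp)_{W^\perp}.
\end{equation}
Lemma~\ref{lem:Cone} and the exact sequence $0\to\bC_W(C)\to\bC_{\max}(C)\to(H/W)[-m]\to0$ give
\begin{equation}\label{eq:Stalk}
H^j(\bC_W(C))=\begin{cases}H^j(\bE(Z))&\text{if }j<m,\\ W&\text{if }j=m,\\0&\text{if }j>m.\end{cases}
\end{equation}
The identification is given by restriction to $C^*$, and the same formula holds on each smaller cone.

Now let $B\subset\R^h$ be an open cube. A priori, a boundary condition along $B\times0$ could vary from point to point, or could couple $H$ with the form degree along $B$. Constructibility excludes both possibilities.

\begin{proposition}\label{prop:Rigid}
Let $\bD$ be a boundary condition on $B\times C$ that equals $B\times\bC$ on $B\times C^*$. If the cohomology sheaves of $\bD$ are locally constant along $B\times0$, then $\bD=B\times\bC_W$ for a unique subspace $W\subset H$.
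\end{proposition}

\begin{proof}
By definition, $\bD\subset B\times\bC_{\max}$ and $\bD^\perp\subset B\times(\bC^\perp)_{\max}$. Take annihilators in the second inclusion. By Lemmas~\ref{lem:Perp} and~\ref{lem:Prod} and by \eqref{eq:PerpW}, we get $\bD\supset B\times\bC_0$.

For a section $\omega$ of $B\times\bC_{\max}$, the rule $(\Tr\omega)(\varphi)=\tr(\varphi\cdot\omega)$ defines an $H$-valued current on $B$ of degree $\deg\omega-m$. The map $\Tr$ commutes with $d$ and with multiplication by smooth forms on $B$. Moreover, $\omega$ lies in $B\times\bC_W$ exactly when $\Tr\omega$ is $W$-valued.

Let $\bI$ be the image of $\bD|_{B\times0}$ under $\Tr$. It is a complex of sheaves of currents, in degrees $0,\dots,h$. It is a module over the smooth forms $\Omega_B$, since $df\wedge\omega=d(f\omega)-f\,d\omega$. In particular it is soft. On $B\times0$ there is an exact sequence
\begin{equation*}
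0\longrightarrow B\times\bC_0\longrightarrow\bD\longrightarrow\bI[-m]\longrightarrow0.
\end{equation*}
The first two terms have locally constant cohomology sheaves, by Lemma~\ref{lem:Prod} and by hypothesis. Hence so does $\bI$, and since $B$ is a cube these sheaves are constant. Closed currents of degree zero are locally constant functions, so $\bH^0(\bI)$ is the constant sheaf of a subspace $W\subset H$.

It follows that $\Omega_B\otimes W\subset\bI$. So $\bD$ contains every product $\varphi\wedge\zeta$ with $\zeta\in\bC_W$. By density, $\bD\supset B\times\bC_W$.

For the reverse inclusion, recall that the compactly supported cohomology of $B$ with constant coefficients is concentrated in degree $h$. The hypercohomology spectral sequence therefore shows that $\Omega_B\otimes W\to\bI$ induces an isomorphism on $H^h(\Gamma_c(B,\cdot))$. So every compactly supported section of $\bI^h$ differs from a $W$-valued form by the differential of a compactly supported current. Its integral thus lies in $W$. If $T$ is any local section of $\bI$ and $\varphi$ is a test form of complementary degree, then $\varphi\wedge T$ is such a section. Hence $T(\varphi)\in W$, which proves that $\bD\subset B\times\bC_W$. Uniqueness follows from \eqref{eq:Stalk}.
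\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Mezzoperversities and global duality}
%%%%%%%%%%%%%%%%%%%%

We now assemble the local results. Lemma~\ref{lem:Prod}, with $V$ a point, shows that $\bOm$ resolves $\R$ on $\cU_2$. So every boundary condition has a canonical normalization.

\begin{theorem}\label{thm:Class}
Let $\X$ be an oriented Lipschitz pseudomanifold, let $1<p<\infty$, and let $\nu$ be arbitrary.
\begin{enumerate}
\item Every constructible boundary condition is an object of $RP_\nu(\X)$.
\item Every $\bS\in RP_\nu(\X)$ is isomorphic to exactly one constructible boundary condition $\bD_{\bS}$. In particular $\bbH^*(\X;\bS)=H^*(\bD_{\bS}(\X))$.
\item If $\bD$ is constructible, then so is $\bD^\perp$, and the pairing $\int\omega\wedge\theta$ induces an isomorphism $\bD^\perp\cong\mathbb D\bD[-n]$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on the depth, for all spaces at once. In depth zero the only boundary condition is $\bOm$, and (3) is Poincar\'e duality. Otherwise let $Y=Y_{n-k}$ be the stratum of least dimension, so that $\X=\cU_k\cup Y$. Let $\bA$ be a constructible boundary condition on $\cU_k$. By induction, $\bA\in RP_\nu(\cU_k)$. We determine its constructible extensions to $\X$.

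Consider a chart $B\times C$ at a point of $Y$, where $B$ is a cube and $C=C_1(Z)$. We claim that on $B\times C^*=B\times(0,1)\times Z$,
\begin{equation}\label{eq:Product}
\bA=B\times(0,1)\times\bE
\end{equation}
for a constructible boundary condition $\bE$ on $Z$. The cohomology sheaves of $\bA$ are constant along the contractible factor $B\times(0,1)$. So $\bA$ is isomorphic to the pull-back of a constructible complex $\bS_Z$ on $Z$ \cite[Proposition 2.7.8]{KS}. The conditions \eqref{eq:Axioms} for $\bS_Z$ and for its pull-back are equivalent, so $\bS_Z\in RP_\nu(Z)$. By induction, $\bS_Z$ is isomorphic to a constructible boundary condition $\bE$. By Lemma~\ref{lem:Prod}, the two sides of \eqref{eq:Product} are then isomorphic constructible boundary conditions on a space of smaller depth. They are equal by the uniqueness in (2). This proves the claim.

Since $Z$ is compact and $\bE\in RP_\nu(Z)$, the space $H^*(\bE(Z))$ is finite dimensional. So the previous section applies. By softness and Lemma~\ref{lem:Prod}, the stalks of $Ri_{k*}\bA$ along $B$ have cohomology $H^*(\bE(Z))$. In particular $\bH_{\bA}$ is the constant sheaf $H$ on $B$. By \eqref{eq:Stalk}, the complex $B\times\bC_W$ satisfies \eqref{eq:Axioms}, and its subsystem of $\bH_{\bA}$ is $W$. By Proposition~\ref{prop:Rigid}, every constructible extension $\bD$ of $\bA$ has this form in each chart. This proves (1), and shows that $\bD$ is determined by $\bA$ and $\bW_{\bD}$.

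Conversely, let $\bW\subset\bH_{\bA}$ be a local subsystem. In each chart it is a subspace $W\subset H$ and defines the extension $B\times\bC_W$. These extensions agree on overlaps. Indeed, restrict the extension defined in one chart to a small product neighborhood in another chart. There it is a constructible extension of $\bA$ with subsystem $\bW$. By Proposition~\ref{prop:Rigid}, it coincides with the extension defined in the second chart.

So the constructible extensions of $\bA$ correspond bijectively to the local subsystems of $\bH_{\bA}$. By Lemma~\ref{lem:Ext}, these also classify the extensions of $\bA$ in $RP_\nu(\X)$. Since normalized isomorphisms over $\cU_k$ are unique, (2) follows.

By \eqref{eq:PerpW}, $\bD^\perp$ equals $B\times(\bC^\perp)_{W^\perp}$ in each chart. So it is constructible and lies in $RP_{\nu'}(\X)$. Since $\bD$ is soft, $\mathbb D\bD$ is represented by $U\mapsto\Hom(\bD_c(U),\R)$. The pairing therefore defines a morphism $\bD^\perp\to\mathbb D\bD[-n]$ between objects of $RP_{\nu'}(\X)$. By induction it is an isomorphism over $\cU_k$. By \eqref{eq:Axioms}, it is bijective on the stalk cohomology at $Y$, except possibly in degree $k-1-m$ when $\nu(k)\notin\Z$. In that degree it is injective. Its source is $W^\perp$, and its target is dual to the stalk of $\bH^{m+1}(j_k^!\bD)$, which is $H/W$. These spaces have the same dimension, which proves (3).
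\end{proof}

\begin{remark}
The choice $W=H$ at every stratum gives the maximal domain, and the choice $W=0$ gives the minimal domain.

Suppose that $\X$ is a compact Thom--Mather space, $p=2$ and $\nu(k)=k/2$. The domains of \cite{ALMP} are closed, and by \cite[\S5]{ABLMP} they are constructible and stable under the smooth functions on $\X$. A Lipschitz function is a uniform limit of such functions with bounded gradients, as one sees by flattening it near each stratum and mollifying. Closed subspaces are weakly closed, so these domains are stable under Lipschitz functions as well. Thus they are exactly the domains $\bD_{\bS}(\X)$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%
\section{Example: Hodge theory and self-dual sheaves}
%%%%%%%%%%%%%%%%%%%%

In this section $\bD$ is a constructible boundary condition. We deduce compactness of the resolvent from a version of the div--curl lemma of Murat and Tartar.

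\begin{lemma}\label{lem:DivCurl}
Let $\omega_i\in\bD_c(\X)$ and $\theta_i\in\bD_c^\perp(\X)$ be supported in a fixed compact set, and suppose that both sequences tend weakly to zero in the graph norm. Then $\int\omega_i\wedge\theta_i\to0$.
\end{lemma}

\begin{proof}
The property is local, and it holds on a point. By the local description in the proof of Theorem~\ref{thm:Class}, it suffices to pass from $\bE$ to $B\times\bE$, and from $\bC$ to $\bC_W$.

For the first step, let $R_\eps$ be mollification in $B$. We have $1-R_\eps=dT_\eps+T_\eps d$, where $T_\eps$ acts only in $B$ and has norm $O(\eps)$. By density, $T_\eps$ preserves $B\times\bE$ and its annihilator. Integration by parts gives
\begin{equation*}
\int\omega_i\wedge\theta_i=\int R_\eps\omega_i\wedge R_\eps\theta_i+O(\eps),
\end{equation*}
uniformly in $i$. Fix $\eps$. At each $y\in B$, the components of $R_\eps\omega_i(y)$ and $R_\eps\theta_i(y)$ tend weakly to zero in $\bE$ and $\bE^\perp$, and they are bounded uniformly in $y$. By dominated convergence, the integral on the right tends to zero.

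For the second step, recall that the Fr\'echet complex $\bC_W(C)$ has finite dimensional cohomology, represented by pull-backs from $Z$. By the open mapping theorem, any $\omega\in\bC_W(C)$ can be written as $d\gamma+\xi+\eta$. Here $\gamma,\xi\in\bC_W(C)$, the form $\eta$ lies in a fixed finite dimensional space of pull-backs, and
\begin{equation*}
\|\xi\|_{r<1/2}\lesssim\|d\omega\|_{r<1},\qquad\|\gamma\|_{r<1/2}+\|\eta\|_{r<1/2}\lesssim\|\omega\|_{r<1}+\|d\omega\|_{r<1}.
\end{equation*}
A dilation by $\eps$ multiplies the model norm \eqref{eq:Norm} of $j$-forms by $\eps^{j-\nu}$. So on $\{r<\eps/2\}$ we can write $\omega_i=d\gamma_i+\xi_i+\eta_i$, with $\|\gamma_i\|+\|\xi_i\|=O(\eps)$ uniformly in $i$, and with $\eta_i$ bounded.

Let $f(r)$ be a cut-off function with values in $[0,1]$, supported in $\{r<\eps/2\}$ and equal to $1$ near $0$. Then
\begin{equation*}
\int\omega_i\wedge\theta_i=\int(1-f)\omega_i\wedge\theta_i+\int f\eta_i\wedge\theta_i\pm\int\gamma_i\wedge df\wedge\theta_i+O(\eps).
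\end{equation*}
The first term tends to zero by the property on $C^*$. The second tends to zero by finite dimensionality. The $\gamma_i$ are bounded in the graph norm, so every subsequence has a weakly convergent subsequence. Subtracting its limit and using the property on $C^*$ again, we see that the third term tends to zero. Finally let $\eps\to0$.
\end{proof}

\begin{theorem}\label{thm:Hodge}
Let $\X$ be a compact oriented Lipschitz pseudomanifold with any admissible metric, and let $p=2$. For $\bS\in RP_\nu(\X)$, give $d$ the domain $\bD_{\bS}(\X)$. Then $d+d^*$ is self-adjoint with compact resolvent, and its kernel is isomorphic to $\bbH^*(\X;\bS)$.

If $\nu(k)=k/2$, then $\bS$ is self-dual if and only if $\bD_{\bS}=\bD_{\bS}^\perp$. In that case the Hodge star preserves the domain of $d+d^*$. If moreover $4\mid n$, the index of the resulting signature operator is the signature of $\bS$.
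\end{theorem}

\begin{proof}
Self-adjointness holds for any Hilbert complex, and the Hodge isomorphism holds when the cohomology is finite dimensional \cite{BL}. The domain of $d^*$ consists of the forms $\omega$ with $w^2{*\omega}\in\bD_{\bS}^\perp(\X)$. Suppose that $\omega_i\to0$ weakly in the domain of $d+d^*$. By Lemma~\ref{lem:DivCurl}, $\|\omega_i\|^2=\int\omega_i\wedge w^2{*\omega_i}\to0$. So this domain embeds compactly in $L^2$.

If $\nu(k)=k/2$, then $w=1$ and $\nu'=\nu$. The criterion for self-duality is then Theorem~\ref{thm:Class}(2) and (3). The index is the signature of $\int\omega\wedge\theta$ on harmonic forms of middle degree. By Theorem~\ref{thm:Class}(3), this is the duality pairing of $\bS$.
\end{proof}

\begin{example}
Constructibility cannot be replaced by compactness of the resolvent in Theorem~\ref{thm:Class}. Let $\X=S^1\times\Sigma T^2$, $p=2$ and $\nu(k)=k/2$. Refine the stratification by two points on one of the singular circles. Choose $W=0$ on one of the resulting arcs and $W=H^1(T^2)$ on the other. The refinement does not change $\bOm$. So we obtain a boundary condition with compact resolvent whose first cohomology sheaf is not locally constant on that circle.
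\end{example}

%%%%%%%%%%%%%%%%%%%%
\section{Example: de Rham cohomology of topological pseudomanifolds}
%%%%%%%%%%%%%%%%%%%%

In this section $\X$ is again only topologically stratified, and it is oriented. Theorems~\ref{thm:Lip}, \ref{thm:Class} and~\ref{thm:Hodge} combine to give the following.

\begin{theorem}\label{thm:Main}
Let $\X$ be a compact oriented topologically stratified pseudomanifold that avoids dimension four. Then $\X$ has a Lipschitz structure, unique up to stratified homeomorphism. For any admissible metric, any $1<p<\infty$ and any $\nu$, the mezzoperversities correspond bijectively to the constructible boundary conditions, and
\begin{equation*}
\bbH^j(\X;\bS)\cong H^j(\bD_{\bS}(\X))\qquad\text{for all }\bS\in RP_\nu(\X).
\end{equation*}
For $p=2$ these groups are represented by harmonic forms. The space $\X$ is an L-space if and only if its unweighted $L^2$ de Rham complex has a constructible boundary condition with $\bD=\bD^\perp$.

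The same conclusions hold if $\X$ has no four-dimensional stratum and its links admit Lipschitz structures.
\end{theorem}

\begin{example}\label{ex:Four}
Neither condition in the definition of avoiding dimension four can be omitted. Donaldson and Sullivan \cite{DS} showed that some closed simply connected topological $4$-manifolds $M$ have no quasiconformal structure, and hence no Lipschitz structure.

The L-space $M\times\Sigma T^2$ has strata of dimensions $4$ and $7$. It has no Lipschitz structure, because its singular stratum has none.

The suspension $\Sigma M$ has strata of dimensions $0$ and $5$. By the uniqueness of open cone neighborhoods, any link $Z$ of a suspension point satisfies $Z\times\R\cong M\times\R$. So $Z$ is $h$-cobordant to $M$, and it is homeomorphic to $M$ by \cite{Freedman}. Hence $\Sigma M$ has no Lipschitz structure either.
\end{example}

These obstructions disappear after a stabilization. Let $N\geq5$, and write $u_2,\dots,u_{n+1}$ for the coordinates on $(S^N)^n$. Let $\X^\sharp$ be the quotient of $\X\times(S^N)^n$ in which, over each point of $Y_{n-k}$ with $k\geq2$, the coordinates $u_2,\dots,u_k$ are forgotten. There is a proper map $\varpi:\X^\sharp\to\X$ whose fibers are products of $N$-spheres. The preimage of a distinguished neighborhood $\R^{n-k}\times C(Z)$ is
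\begin{equation*}
\R^{n-k}\times(S^N)^{n+1-k}\times C(Z^\sharp).
\end{equation*}
By induction on the dimension, $\X^\sharp$ is therefore an oriented topologically stratified pseudomanifold. Its regular part is $\cU_2\times(S^N)^n$, and $\varpi^{-1}(Y_{n-k})$ is a stratum of codimension $k^\sharp=k+(k-1)N$. All of its strata have dimension at least $N$, and any two of these dimensions differ by more than $N$. So $\X^\sharp$ avoids dimension four, and by Theorem~\ref{thm:Lip} it has a Lipschitz structure. Choose $\nu^\sharp$ with $\nu^\sharp(k^\sharp)=\nu(k)$.

\begin{theorem}\label{thm:Stable}
Let $\X$ be any oriented topologically stratified pseudomanifold, let $1<p<\infty$, and let $N\geq5$ satisfy $N>\nu(k)$ for $2\le k\le n$. If $\bS\in RP_\nu(\X)$, then $\varpi^*\bS\in RP_{\nu^\sharp}(\X^\sharp)$. The corresponding boundary condition $\bD=\bD_{\varpi^*\bS}$ for weighted $L^p$ forms on $\cU_2\times(S^N)^n$ satisfies
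\begin{equation*}
\bS\cong\tau_{<N}\,\varpi_*\bD,\qquad\bbH^j(\X;\bS)\cong H^j(\bD(\X^\sharp))\quad\text{for }j<N.
\end{equation*}
\end{theorem}

\begin{proof}
The cohomology sheaves of $\bS$ lie in degrees $0,\dots,N-1$, and the fibers of $\varpi$ are $(N-1)$-connected. By proper base change, the cone of $\bS\to R\varpi_*\varpi^*\bS$ has cohomology only in degrees $\geq N$. So $\bS\cong\tau_{<N}R\varpi_*\varpi^*\bS$, and $\varpi^*$ is an isomorphism on hypercohomology in degrees less than $N$.

The same statement holds for $Z^\sharp\to Z$, where $Z$ is any link. Hence the attaching map of $\varpi^*\bS$ at a point of $\X^\sharp$ is identified, in degrees less than $N$, with the attaching map of $\bS$ at the image point. The stalks also agree. So $\varpi^*\bS$ satisfies \eqref{eq:Axioms} for $\nu^\sharp$. Now apply Theorem~\ref{thm:Class} and the softness of $\bD$.
\end{proof}

Since $N$ can be taken as large as we like, this gives an analytic description of every refined intersection cohomology group of every oriented topological pseudomanifold.

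\end{document}
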